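\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}

\title{ON THE CONTINUITY OF LYAPUNOV EXPONENTS:\\ A SHORT PROOF BY LOOP ERASURE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Le's theorem that the quenched and annealed Lyapunov
exponents of the simple random walk in an i.i.d.\ non-negative potential on $\Z^d$
depend continuously on the law of the potential. A single argument covers both
exponents and every $d\ge1$. In dimension two it removes the hypothesis that the
potentials are bounded away from zero.
\end{abstract}

\section{Introduction}

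Let $(S_m)_{m\ge0}$ be the simple random walk on $\Z^d$, $d\ge1$, started at the
origin, with law $P_0$ and expectation $E_0$. Let $H(y)$ be its hitting time of $y$.
For a potential $V:\Z^d\to[0,\infty[$ and $y\neq0$, put
\[
e(y,V):=E_0\Big[\exp\Big(-\sum_{m=0}^{H(y)-1}V(S_m)\Big),\ H(y)<\infty\Big],
\qquad a(y,V):=-\ln e(y,V).
\]
Our random potentials are always i.i.d.\ over the sites, and $\PP$, $\E$ refer to
their randomness. The mean quenched cost and the annealed cost of reaching $y$ are
\[
A(y,V):=\E\,a(y,V),\qquad b(y,V):=-\ln\E\,e(y,V).
\]
They depend only on the distribution function $F$ of $V(0)$. Let $\D$ be the class of
distribution functions on $[0,\infty[$ with $F(0)<1$, and let $\D_1$ consist of those
members of $\D$ whose mean is finite. The quenched and annealed Lyapunov exponents are
defined by the next two results, which are the only facts about the model that we quote.

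\medskip\noindent
\textbf{Theorem A} (Zerner \cite{Zer}). For $F\in\D_1$ there is a norm $\alpha_F$ such that
$\alpha_F(x)=\lim_k A(kx,V)/k=\inf_k A(kx,V)/k$ for all $x\in\Z^d\setminus\{0\}$.

\medskip\noindent
\textbf{Theorem B} (Flury \cite{Flu}). For $F\in\D$ there is a norm $\beta_F$ such that
$\beta_F(x)=\lim_k b(kx,V)/k=\inf_k b(kx,V)/k$ for all $x\in\Z^d\setminus\{0\}$.

\medskip
In first passage percolation, the continuity of the time constant as a function of the
law of the weights goes back to Cox \cite{Cox} and Cox and Kesten \cite{CK}. Le
\cite{Le13,Le17} established the corresponding property of $\alpha_F$ and $\beta_F$.
The proof in \cite{Le13} treats the two semicontinuities separately. The lower one comes
from Cox's approximation scheme, whose hypotheses are checked by estimating occupation
times of the walk conditioned to reach $y$. These estimates use transience. For this
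reason $d=1$ has its own argument, and for $d=2$ the potentials are assumed to exceed a
common positive constant, a restriction that Le expected to be unnecessary. For
Bernoulli potentials, Kubota \cite{Kub} later proved Lipschitz-type bounds in all
dimensions, handling the recurrent quenched case through percolation clusters and
lattice animals.

We prove the following two theorems, for every $d\ge1$.

\begin{theorem}\label{th:q}
Let $F_n,F\in\D$ with $F_n\stackrel{w}{\to}F$, and suppose that
\begin{equation}\label{eq:UI}
\lim_{M\to\infty}\ \sup_n\int_{]M,\infty[}t\,dF_n(t)=0.
\end{equation}
Then $F_n,F\in\D_1$, and $\alpha_{F_n}(x)\to\alpha_F(x)$ for all $x\in\Z^d$.
\end{theorem}

\begin{theorem}\label{th:a}
Let $F_n,F\in\D$ with $F_n\stackrel{w}{\to}F$. Then $\beta_{F_n}(x)\to\beta_F(x)$ for
all $x\in\Z^d$.
\end{theorem}

\begin{remark}
These statements contain Theorems 1 and 2 of \cite{Le13}. The quenched theorem there
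assumes that $G\le F_n$ for all $n$ and some $G\in\D_1$. This implies \eqref{eq:UI},
because $t\mapsto t\mathbf 1_{\{t>M\}}$ is non-decreasing on $[0,\infty[$. We know of no
earlier proof for general laws when $d=2$.
\end{remark}

The idea is to erase the loops of the walk backwards from $y$. Each erased loop then
avoids a neighbour of its base point, and such loops have total weight at most $2d$,
whether or not the walk is transient. Long loops are therefore negligible, uniformly in
the potential. What remains is a sum over self-avoiding paths whose weights are almost
local functions of the potential, and H\"older's inequality compares two such sums.

To state the comparison, let $|\cdot|$ be the $\ell_1$-norm, fix a neighbour $v$ of $0$,
and define for integers $r\ge1$
\[
\tau_r:=\sum_{m>r}P_0\big(S_m=0,\ H(v)>m\big),\qquad
B_r:=\{u\in\Z^d:|u|\le r\},\qquad C_r:=(2dr+1)\,\#B_r .
\]
Each visit to $0$ is followed by a step to $v$ with probability $1/(2d)$. Hence
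\begin{equation}\label{eq:2d}
\sum_{m\ge0}P_0\big(S_m=0,\ H(v)>m\big)\le 2d,\qquad\text{and so}\qquad
\lim_{r\to\infty}\tau_r=0 .
\end{equation}

\begin{theorem}\label{th:c}
Let $V,W$ be potentials such that the pairs $(V(z),W(z))$, $z\in\Z^d$, are i.i.d.\ and
$W$ is bounded. Put $\Delta:=(W-V)^+$. Suppose that for some $\eta\in\,]0,1[$ and $r\ge1$,
\begin{equation}\label{eq:cond}
\E\big[e^{-2W(0)}\big]\cdot
\E\Big[\exp\Big(\frac2\eta\big(\tau_r+C_r\Delta(0)\big)\Big)\Big]\le1 .
\end{equation}
Then for all $y\ne0$,
\[
(1-\eta)A(y,W)\le A(y,V)\qquad\text{and}\qquad(1-\eta)\,b(y,W)\le b(y,V).
\]
\end{theorem}

Theorem \ref{th:c} is proved in Section \ref{sec:c}. In Section \ref{sec:cont} we
truncate the potentials and apply it in both directions, which gives Theorems
\ref{th:q} and \ref{th:a} together.

Several ingredients are borrowed. Lemma \ref{lem:le} is the classical loop-erasure
formula \cite[Section 9.5]{LL}, applied to the reversed path; for resolvents it is known
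as the self-avoiding walk, or Feenberg, expansion \cite[Chapter 6]{AW}. Paying for an
exponential moment with the killing at distinct sites is the device of
\cite[Lemma 3]{Zer}, also used in \cite{Le13}. Replacing the upper tail of the potential
by an independent summand, as in Lemma \ref{lem:tr}, is taken from \cite{Le13}, which
credits it to \cite{SW,CK}. Our contribution is to use loop erasure here, in place of
Cox's scheme and of the occupation time estimates.

\section{Proof of Theorem \ref{th:c}}\label{sec:c}

For a nearest-neighbour path $\pi=(\pi_0,\dots,\pi_m)$, of length $|\pi|=m$, write
\[
V(\pi):=\sum_{j=0}^{m-1}V(\pi_j),\qquad w_V(\pi):=(2d)^{-m}e^{-V(\pi)} .
\]
The weight $w_V$ is multiplicative under concatenation, and $w_0$ denotes the weight for
the zero potential. We have $e(y,V)=\sum_{\pi\in\Pi_y}w_V(\pi)$, where $\Pi_y$ is the
set of paths from $0$ that end at their first visit to $y$. A \emph{loop at $z$} is a
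path from $z$ to $z$, possibly of length $0$.

Let $\Gamma_y$ be the set of self-avoiding paths $\gamma=(\gamma_0,\dots,\gamma_k)$ from
$\gamma_0=y$ to $\gamma_k=0$; below, $k$ always means $|\gamma|$. For $1\le i\le k$, let
$\mathcal L_i(\gamma)$ be the set of loops at $\gamma_i$ that avoid
$\gamma_0,\dots,\gamma_{i-1}$, and put
\[
g_i(\gamma,V):=\sum_{L\in\mathcal L_i(\gamma)}w_V(L),\qquad
q(\gamma,V):=\prod_{i=1}^k\frac{e^{-V(\gamma_i)}}{2d}\,g_i(\gamma,V).
\]
The loop of length $0$ shows that $g_i(\gamma,V)\ge1$. Every loop in
$\mathcal L_i(\gamma)$ avoids the neighbour $\gamma_{i-1}$ of $\gamma_i$. So by
\eqref{eq:2d} and the symmetries of the lattice,
\begin{equation}\label{eq:loops}
\sum_{L\in\mathcal L_i(\gamma)}w_0(L)\le2d,\qquad
\sum_{L\in\mathcal L_i(\gamma),\ |L|>r}w_0(L)\le\tau_r .
\end{equation}

\begin{lemma}\label{lem:le}
For every potential $V$ and every $y\neq0$, we have
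$e(y,V)=\sum_{\gamma\in\Gamma_y}q(\gamma,V)$.
\end{lemma}

\begin{proof}
Given $\pi\in\Pi_y$, let $h(z)$ be the time of its first visit to $z$. Set
$\gamma_0=y$ and, as long as $\gamma_{i-1}\ne0$, let $\gamma_i$ be the position of $\pi$
at time $h(\gamma_{i-1})-1$. The times $h(\gamma_i)$ decrease strictly, so this produces
some $\gamma\in\Gamma_y$. The part $L_i$ of $\pi$ between the times $h(\gamma_i)$ and
$h(\gamma_{i-1})-1$ belongs to $\mathcal L_i(\gamma)$, and $\pi$ is the concatenation
\[
L_k,\ (\gamma_k,\gamma_{k-1}),\ L_{k-1},\ \dots,\ L_1,\ (\gamma_1,\gamma_0).
\]
Conversely, for any $\gamma\in\Gamma_y$ and any $L_i\in\mathcal L_i(\gamma)$, this
concatenation first visits $\gamma_{i-1}$ on the step that follows $L_i$. It thus lies in
$\Pi_y$, and the construction recovers $(\gamma,L_1,\dots,L_k)$ from it. Summing $w_V$
through this bijection gives the formula.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th:c}.}
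We first compare $q(\gamma,V)$ with $q(\gamma,W)$. Let $\bar\Delta(z)$ be the average of
$\Delta$ over $z+B_r$. Since $e^{-s}-e^{-t}\le(t-s)^+$ for $s,t\ge0$, a loop $L$ at
$\gamma_i$ with $|L|\le r$ satisfies
\[
w_V(L)-w_W(L)\le w_0(L)\,\Delta(L)\le w_0(L)\,r\,\#B_r\,\bar\Delta(\gamma_i).
\]
For longer loops we use $w_V(L)-w_W(L)\le w_0(L)$. By \eqref{eq:loops} and
$g_i(\gamma,W)\ge1$,
\[
\frac{g_i(\gamma,V)}{g_i(\gamma,W)}\le1+\tau_r+2dr\,\#B_r\,\bar\Delta(\gamma_i)
\le\exp\big(\tau_r+2dr\,\#B_r\,\bar\Delta(\gamma_i)\big).
\]
Also $W(\gamma_i)-V(\gamma_i)\le\#B_r\,\bar\Delta(\gamma_i)$. Multiplying over $i$, we get
\[
q(\gamma,V)\le q(\gamma,W)\,e^{U(\gamma)},\qquad
U(\gamma):=\sum_{i=1}^k\big(\tau_r+C_r\bar\Delta(\gamma_i)\big).
\]
Lemma \ref{lem:le} and H\"older's inequality now give
\begin{equation}\label{eq:key}
e(y,V)\le e(y,W)^{1-\eta}Z^\eta,\qquad
Z:=\sum_{\gamma\in\Gamma_y}q(\gamma,W)\,e^{U(\gamma)/\eta}.
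\end{equation}

Next we show that $\E Z\le1$. Fix $\gamma\in\Gamma_y$. The variable $U(\gamma)$ is the
average over $u\in B_r$ of the sums $\sum_{i=1}^k(\tau_r+C_r\Delta(\gamma_i+u))$. Each
of these has $k$ i.i.d.\ terms, because $\gamma$ is self-avoiding. By convexity of the
exponential,
\[
\E\big[e^{2U(\gamma)/\eta}\big]\le
\E\Big[\exp\Big(\frac2\eta\big(\tau_r+C_r\Delta(0)\big)\Big)\Big]^k .
\]
Moreover $q(\gamma,W)\le q(\gamma,0)\prod_{i=1}^ke^{-W(\gamma_i)}$. So the
Cauchy--Schwarz inequality and \eqref{eq:cond} yield
\[
\E\big[q(\gamma,W)e^{U(\gamma)/\eta}\big]\le
q(\gamma,0)\,\E\big[e^{-2W(0)}\big]^{k/2}\,\E\big[e^{2U(\gamma)/\eta}\big]^{1/2}
\le q(\gamma,0).
\]
Summing over $\gamma$ gives $\E Z\le e(y,0)\le1$.

For the quenched bound, take logarithms in \eqref{eq:key} and use $\ln Z\le Z-1$. This
gives $a(y,V)\ge(1-\eta)a(y,W)-\eta(Z-1)$, and we take expectations. For the annealed
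bound, \eqref{eq:key} and H\"older's inequality give
$\E e(y,V)\le(\E e(y,W))^{1-\eta}(\E Z)^\eta\le(\E e(y,W))^{1-\eta}$. \qed

\section{Continuity of Lyapunov exponents}\label{sec:cont}

Let $\xi(z)$, $z\in\Z^d$, be independent and uniform on $]0,1[$. The quantile coupling
realizes all laws $F$ at once, by $V(z)=F^{-1}(\xi(z))$. It shows in particular that
$A(y,V)$ and $b(y,V)$ do not decrease when $V(0)$ is made stochastically larger.

The next lemma trades the large values of a potential for a small additive constant.

\begin{lemma}\label{lem:tr}
Let $V$ be an i.i.d.\ potential, let $\lambda,M>0$, and put $W:=V\wedge M+\lambda$.
\begin{itemize}
\item[\rm(i)] If $\E[V(0),\,V(0)>M]\le\lambda$, then $A(y,V)\le A(y,W)$ for all $y\ne0$.
\item[\rm(ii)] If $\PP(V(0)\le M)\ge e^{-\lambda}$, then $b(y,V)\le b(y,W)$ for all $y\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V'$ be an independent copy of $V$, and let $\E'$ denote integration over $V'$ only.
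Put $T:=V'\mathbf 1_{\{V'>M\}}$ and $Y:=V\wedge M+T$. The event $\{Y(0)>t\}$ contains
$\{V(0)>t\}$ if $t<M$, and it contains $\{V'(0)>t\}$ if $t\ge M$. Thus $Y(0)$ is
stochastically larger than $V(0)$, and it suffices to bound the costs of $Y$. We have
\[
e(y,Y)=\sum_{\pi\in\Pi_y}w_W(\pi)\,e^{\lambda|\pi|-T(\pi)} .
\]

(i) Consider the probability $\mu(\pi):=w_W(\pi)/e(y,W)$ on $\Pi_y$, which does not
depend on $V'$. Since $w_W(\pi)\le w_0(\pi)e^{-\lambda|\pi|}$, the sum
$\sum_\pi\mu(\pi)|\pi|$ is finite. By Jensen's inequality,
\[
a(y,Y)\le a(y,W)+\sum_{\pi\in\Pi_y}\mu(\pi)\big(T(\pi)-\lambda|\pi|\big).
\]
As $\E'T(\pi)\le\lambda|\pi|$, it follows that $\E'a(y,Y)\le a(y,W)$. Now average over $V$.

(ii) The sum $T(\pi)$ involves at most $|\pi|$ distinct sites, so it vanishes with
probability at least $e^{-\lambda|\pi|}$. Hence $\E'e(y,Y)\ge e(y,W)$, and again we
average over $V$.
\end{proof}

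\noindent\textbf{Proof of Theorems \ref{th:q} and \ref{th:a}.}
Let $V_n$ and $V$ have laws $F_n$ and $F$ in the quantile coupling, so that
$V_n(0)\to V(0)$ almost surely. Under \eqref{eq:UI}, Fatou's lemma gives
$\E[V(0),\,V(0)>M]\le\sup_n\E[V_n(0),\,V_n(0)>M]$, and all the means are finite. Write
$I=A$ in the case of Theorem \ref{th:q}, and $I=b$ in the case of Theorem \ref{th:a}.

Fix $\eta\in\,]0,1[$. Since $F(0)<1$, we have $\rho:=\E[e^{-2(V(0)\wedge1)}]<1$. By
\eqref{eq:2d} we can choose first $r$, and then $\lambda>0$, such that
\begin{equation}\label{eq:choice}
\rho\,\exp\Big(\frac2\eta\big(\tau_r+C_r\lambda\big)\Big)<1 .
\end{equation}
Then choose $M\ge1$ so that the hypothesis of the relevant part of Lemma \ref{lem:tr}
holds for $V$, and for $V_n$ when $n$ is large. For $I=A$ this is possible by
\eqref{eq:UI}. For $I=b$, take a continuity point of $F$ with $F(M)>e^{-\lambda}$.

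Let $(X_n,Y_n)$ stand for either of the sequences $(V,V_n)$ and $(V_n,V)$, and put
$W_n:=X_n\wedge M+\lambda$. Then
\[
e^{-2W_n}\le e^{-2(X_n\wedge1)},\qquad
(W_n-Y_n)^+\le\lambda+|V_n\wedge M-V\wedge M| .
\]
By bounded convergence, the left side of \eqref{eq:cond} for the pair $(Y_n,W_n)$ has
upper limit at most the left side of \eqref{eq:choice}. So \eqref{eq:cond} holds for
large $n$. For such $n$, Lemma \ref{lem:tr} and Theorem \ref{th:c} give
\[
(1-\eta)I(y,X_n)\le(1-\eta)I(y,W_n)\le I(y,Y_n)\qquad\text{for all }y\neq0 .
\]
Using both choices of $(X_n,Y_n)$, we find $n_0$ such that
\begin{equation}\label{eq:unif}
(1-\eta)I(y,V)\le I(y,V_n)\le\frac{I(y,V)}{1-\eta}
\qquad\text{for all }n\ge n_0\text{ and all }y\ne0 .
\end{equation}
For $x\neq0$, take $y=kx$, divide by $k$ and let $k\to\infty$. By Theorems A and B, the
Lyapunov exponents satisfy the same inequalities. Since $\eta$ is arbitrary, both
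theorems follow. \qed

\begin{remark}
Inequality \eqref{eq:unif} says more than Theorems \ref{th:q} and \ref{th:a}: the ratio
of the costs tends to $1$ uniformly in the target point, before any limit in space is
taken.
\end{remark}

\begin{remark}
Two boundary cases can be included. In Theorem \ref{th:a} the laws $F_n$ may charge
$+\infty$, provided $F$ does not; the proof is unchanged. In Theorem \ref{th:q} the limit
may be the point mass at $0$, whose exponent is $0$. Indeed, for fixed $y$ we then have
$a(y,V_n)\to a(y,0)$ almost surely, by dominated convergence. The convergence holds in
$L^1$ by \eqref{eq:UI}, since $0\le a(y,V_n)\le-\ln w_{V_n}(\pi)$ for any fixed
$\pi\in\Pi_y$. So Theorem A gives
$\limsup_n\alpha_{F_n}(x)\le-k^{-1}\ln P_0(H(kx)<\infty)$ for every $k$. This bound tends
to $0$ as $k\to\infty$, because by the local central limit theorem the hitting
probability decays at most polynomially.
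\end{remark}

\end{document}
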